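\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\orig}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Counting toric Fano varieties]{Counting terminal weighted projective spaces and toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25 (Primary); 14J45, 52B20, 11H06 (Secondary)}
\begin{abstract}
We show that there are $t_n^{5/2+o(1)}$ terminal weighted projective spaces of dimension $n$, where $t_n=2,6,42,1806,\ldots$ is given by the Sylvester sequence. The same holds for canonical singularities and for the weight systems of Calabi--Yau hypersurfaces. For $\Q$-factorial toric Fano varieties of Picard number $r$ the exponent is $r+3/2$. In total there are $\exp(\Theta(4^n))$ terminal toric Fano $n$-folds, and $\exp(t_{n-1}^{1+o(1)})$ canonical ones.
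\end{abstract}
\maketitle

\section{Introduction}
We determine the size, in large dimension, of the classification of toric Fano varieties with terminal or canonical singularities. Borisov and Borisov proved that this classification is finite in every dimension~\cite{BB92}, and parts of it have been computed in dimension at most five. All our arguments concern lattice polytopes. In~\S\ref{sec:box} we place every canonical polytope in an explicit box. In~\S\ref{sec:upper} we bound the number of these polytopes with a given number of vertices, and in~\S\ref{sec:lower} we construct enough terminal polytopes to match the bound. The consequences for weighted projective space are drawn in~\S\ref{sec:wps}, and~\S\ref{sec:all} removes the restriction on the number of vertices.

\subsection*{Toric Fano varieties}
Let $N\cong\Z^n$ be a lattice with dual $M$. Isomorphism classes of toric Fano $n$-folds correspond to $GL_n(\Z)$-classes of lattice polytopes $P\subset N_\R$ with primitive vertices and with $\orig$ in the interior. Polytopes are always counted up to this equivalence. We call $P$ \emph{canonical} if $\orig$ is its only interior lattice point, and \emph{terminal} if its only lattice points are $\orig$ and the vertices. These conditions say that the variety has at worst canonical, respectively terminal, singularities. Either one forces the vertices to be primitive.

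If $P$ has $n+r$ vertices then the class group of the variety has rank $r$, and we call $r$ the \emph{rank} of $P$. The variety is $\Q$-factorial exactly when $P$ is simplicial, in which case $r$ is its Picard number. Simplices give \emph{fake weighted projective spaces}. A simplex whose vertices $\rho_i$ generate $N$ gives the weighted projective space $\Proj(\lambda_0,\ldots,\lambda_n)$, where $\sum\lambda_i\rho_i=\orig$ and the $\lambda_i$ are coprime. We write $h=\sum\lambda_i$.

\subsection*{The Sylvester sequence}
As in~\cite{Kas13}, let $y_0=2$, $y_j=1+y_0\cdots y_{j-1}$, and $t_j=y_j-1$. Then
\begin{equation}\label{eq:sylvester}
t_{j+1}=t_j(t_j+1),\qquad\sum_{i<j}\frac1{y_i}=1-\frac1{t_j},\qquad t_j^{2^k}\le t_{j+k}<(t_j+1)^{2^k}.
\end{equation}
Thus $t_n$ grows like $\kappa^{2^n}$, where $\kappa=1.5979\ldots$

\subsection*{Weighted projective space}
Kasprzyk classified the terminal and canonical weighted projective spaces in dimension three~\cite{Kas06,Kas10} and dimension four~\cite{Kas13}. The latter paper also lists the terminal $4$-simplices, and Ghirlanda has listed the canonical ones~\cite{Ghi26}. The weight systems with the \emph{IP property}, which are the starting point of the Kreuzer--Skarke classification of Calabi--Yau hypersurfaces, are known for $n\le5$~\cite{Ska96,SS19}. Table~\ref{tab:known} collects the results. As far as we know, the growth rate had not been determined for any of these classifications. The sharp volume bound of Averkov, Kr\"umpelmann, and Nill~\cite{AKN15} gives $h\le2t_{n-1}^2$, and hence at most $t_n^{O(n)}$ canonical weights.

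We prove that each of the first five rows of the table grows like
$$t_n^{5/2+o(1)}$$
(Corollary~\ref{cor:wps}). Almost all of these spaces have nearly the same leading weights: the largest ratios $\lambda_i/h$ tend to $1/2,1/3,1/7,1/43,\ldots$ (Theorem~\ref{thm:typical}). The Sylvester sequence was known to describe the extremal examples, and it turns out to describe the typical ones too. The same method counts the $\eps$-log canonical weighted projective spaces of fixed dimension (Theorem~\ref{thm:eps}).

\begin{table}[tb]
\centering
\caption{The known classifications in dimension $n$.}\label{tab:known}
\small
\begin{tabular}{lrrrr}
\toprule
$n$&$2$&$3$&$4$&$5$\\
\midrule
Terminal weights&$1$&$7$&$28686$&\\
Canonical weights&$3$&$104$&$338752$&\\
Terminal simplices&$1$&$8$&$35947$&\\
Canonical simplices&$5$&$225$&$710450$&\\
IP weight systems&$3$&$95$&$184026$&$322383760930$\\
Terminal polytopes&$5$&$634$&&\\
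Canonical polytopes&$16$&$674688$&&\\
\bottomrule
\end{tabular}
\end{table}

\subsection*{Higher rank}
For each fixed $r$ there are $t_n^{r+3/2+o(1)}$ terminal $\Q$-factorial toric Fano $n$-folds of Picard number $r$. The estimate is unchanged if we allow all canonical polytopes of rank $r$ (Theorem~\ref{thm:rank}). Terminal and canonical singularities behave very differently once the rank is unrestricted. If $T(n)$ and $C(n)$ are the numbers of all terminal and all canonical toric Fano $n$-folds, then
$$\log T(n)=\Theta(4^n)\qquad\text{and}\qquad\log C(n)=t_{n-1}^{1+o(1)}$$
(Theorems~\ref{thm:terminal} and~\ref{thm:canonical}). Our terminal examples are rigid, so they also bound from below the number of families needed in Birkar's boundedness theorem (Remark~\ref{rem:rigid}).

\section{Canonical polytopes and the Sylvester sequence}\label{sec:box}
We first need control over the shape of an arbitrary canonical polytope. Our starting point is Averkov's use of Minkowski's theorem~\cite{Ave12}.

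\begin{definition}
Given $\beta_1\ge\ldots\ge\beta_J>0$, set $\tau_j=1-(\beta_1+\ldots+\beta_j)$ and $\Pi_j=\beta_1\cdots\beta_j$, with $\tau_0=\Pi_0=1$. The sequence is \emph{admissible} if $\tau_j\ge\Pi_j$ for all $j\le J$.
\end{definition}

\begin{lemma}[cf.~\cite{Ave12}]\label{lem:move}
Let $v_1,\ldots,v_k$ be lattice points and $w$ a real point. Let $\beta_1,\ldots,\beta_k,\tau$ be positive with sum one, and suppose that $x=\sum\beta_iv_i+\tau w$ is a lattice point. If $\tau<\beta_1\cdots\beta_k$ then there is a lattice point $\sum\beta'_iv_i+s\tau w$ with $\beta'_i>0$, $s\ge2$, and $\sum\beta'_i+s\tau=1$.
\end{lemma}
\begin{proof}
The $k$ linear forms $z_i-\beta_i(z_1+\ldots+z_k)$ have determinant $\tau$. By Minkowski's theorem there is a non-zero $z\in\Z^k$ with $|z_i-\beta_i\sum_az_a|<\beta_i$ for all $i$. Since $\beta_i<1$, the sum $\sum z_a$ is non-zero, and after a change of sign it is positive. Put $s=1+\sum z_a$ and $\beta'_i=s\beta_i-z_i$. The required point is $sx-\sum z_iv_i$.
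\end{proof}

\begin{cor}[\cite{Ave12}]\label{cor:averkov}
If $\beta_1\ge\ldots\ge\beta_{n+1}$ are the barycentric coordinates of $\orig$ in a canonical simplex, then $\beta_1,\ldots,\beta_n$ is admissible.
\end{cor}
\begin{proof}
Otherwise Lemma~\ref{lem:move} gives a second interior lattice point.
\end{proof}

The next proof adapts Soundararajan's argument for unit fractions~\cite{Sou05}. For the bound $\tau_j\ge1/t_j$ see also~\cite{AKN15}.

\begin{lemma}\label{lem:compare}
Let $\beta_1,\ldots,\beta_J$ be admissible and $0\le k<J$. Define $q_{k+1}=(1+1/\Pi_k)/\tau_k$ and $q_{j+1}=q_j(q_j+1)$ for $j>k$. Then $\tau_j\ge1/q_j$ for $k<j\le J$. In particular, taking $k=0$ gives $\tau_j\ge1/t_j$.
\end{lemma}
\begin{proof}
Put $x_i=\beta_i$ for $i\le k$, $x_{k+1}=\tau_k/(1+\Pi_k)$, and $x_{j+1}=1/(q_j+1)$ for $j>k$. By induction,
$$1-(x_1+\ldots+x_j)=x_1\cdots x_j=1/q_j\qquad\text{for }j>k.$$
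It is enough to show that $\sum_{i\le j}(x_i-\beta_i)\ge0$ for all $j\le J$. Suppose that this fails for the first time at $j$. Then $j>k$ and $\Pi_j\le\tau_j<1/q_j$. Writing $S_a=\sum_{i\le a}\log(x_i/\beta_i)$, this says that $S_j>0=S_0$. Choose $a\in\{0,\ldots,j\}$ with $S_a$ minimal, so that $a<j$. Summation by parts gives
\begin{align*}
\sum_{i=a+1}^j(x_i-\beta_i)&\ge\sum_{i=a+1}^j\beta_i\log\frac{x_i}{\beta_i}\\
&=\sum_{i=a+1}^{j-1}(\beta_i-\beta_{i+1})(S_i-S_a)+\beta_j(S_j-S_a)\ge0.
\end{align*}
Adding the inequality for $a$ gives a contradiction.
\end{proof}

The idea of passing to a well-placed interior lattice point is due to Pikhurko~\cite{Pik01}. It was combined with Averkov's inequalities, for simplices, in~\cite{AKN20}. We need a version for all polytopes.

\begin{prop}\label{prop:deep}
Let $Q\subset\R^j$ be a lattice polytope with an interior lattice point, and let $c\in Q$. Then $\frac1{t_j}c+(1-\frac1{t_j})Q$ contains a lattice point.
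\end{prop}
\begin{proof}
The polytopes $\tau c+(1-\tau)Q$ shrink as $\tau\in[0,1]$ increases. Take the largest $\tau$ for which there is a lattice point $x=\tau c+(1-\tau)q$ with $q\in Q$. Then $\tau>0$, and we may assume that $\tau<1$. By maximality $q$ lies on a facet of $Q$, so
$$x=\tau c+\beta_1v_1+\ldots+\beta_kv_k,\qquad\tau+\sum\beta_i=1,$$
where $k\le j$, the $v_i$ are vertices, and $\beta_1\ge\ldots\ge\beta_k>0$. If $\tau_i<\Pi_i$ for some $i$, apply Lemma~\ref{lem:move} to $v_1,\ldots,v_i$, collecting the other terms into $\tau_iw$. This gives a lattice point in which the coefficient of $c$ is at least $2\tau$, which is impossible. Hence the sequence is admissible, and $\tau=\tau_k\ge1/t_k\ge1/t_j$.
\end{proof}

\begin{thm}[Flatness theorem~\cite{KL88}]
There is an absolute constant $C_0\ge1$ such that, for any convex body $S\subset\R^k$ without interior lattice points, some non-zero integral linear form has width at most $C_0k^2$ on $S$.
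\end{thm}

Suppose that $S$ has one interior lattice point $p$. Choose a non-zero linear form $f$ such that $f(p)$ is at most the midpoint of $f(S)$, and a point $q\in S$ maximising $f$. Then $\frac12(S+q)\subset S$ has no interior lattice point. Hence a convex body of dimension at most $n$ with at most one interior lattice point has width at most $L_n$ with respect to some primitive form, where
$$L_n:=2C_0n^2.$$
We refer to this fact as \emph{flatness}. We also set $A:=(n+1)L_n$.

\begin{thm}\label{thm:box}
Let $P\subset N_\R$ be canonical. There is a basis $u_1,\ldots,u_n$ of $M$ such that $|u_j|\le At_{j-1}$ on $P$ for every $j$.
\end{thm}
\begin{proof}
Let $B=P-P$ and let $c$ be the centroid of $P$. The classical inclusion $c-P\subset n(P-c)$ gives $c+\frac1{n+1}B\subset P$.

Suppose that $u_1,\ldots,u_j$ have been chosen and are part of a basis, where $0\le j<n$. Let $K$ be the kernel of the surjection $\pi=(u_1,\ldots,u_j)\colon N\to\Z^j$. Applying Proposition~\ref{prop:deep} to $\pi(P)$ and $\pi(c)$, we find a point $x\in\frac1{t_j}c+(1-\frac1{t_j})P$ with $\pi(x)\in\Z^j$. When $j=0$ take $x=c$. The body
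$$x+\frac1{(n+1)t_j}(B\cap K_\R)$$
lies in a lattice translate of $K_\R$, and its relative interior lies in the interior of $P$. By flatness, some primitive form on $K$ is bounded by $At_j/2$ on $B\cap K_\R$. Extend it to $u_{j+1}\in M$. Then $u_1,\ldots,u_{j+1}$ are part of a basis.

By the Hahn--Banach theorem some $u'_{j+1}\in u_{j+1}+\sum_{i\le j}\R u_i$ is bounded by $At_j/2$ on $B$. After subtracting integer multiples of $u_j,\ldots,u_1$ in turn, we may assume that $u_{j+1}=u'_{j+1}+\sum_{i\le j}c_iu'_i$ with $|c_i|\le1/2$. Since $t_0+\ldots+t_{j-1}\le t_j$ and $P\subset B$, we obtain $|u_{j+1}|\le At_j$ on $P$.
\end{proof}

\begin{remark}
Since $t_0\cdots t_{n-1}\le t_n$, every canonical polytope has volume at most $n^{O(n)}t_n$. This may be compared with the bound $t_n^n$ of~\cite{AKN15}.
\end{remark}

\section{An upper bound in fixed rank}\label{sec:upper}
Label the vertices of $P$ as $\rho_1,\ldots,\rho_m$, and identify $u\in M$ with $(u(\rho_1),\ldots,u(\rho_m))$. This makes $M$ a sublattice of $\Z^m$, and that sublattice determines the labelled polytope. We build it one generator at a time and follow the polytope of weights that remain possible, as in Skarke's algorithm~\cite{Ska96,SS19}. The point is to choose the generators so that the branching can be estimated sharply. The norm $\|\cdot\|$ is Euclidean.

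\begin{definition}
Let $\Lambda\subset\Z^m$ be a lattice of rank $j$, and let $\Lambda^\perp\subset\R^m$ be its orthogonal complement. We assume throughout that
$$\Phi(\Lambda):=\{\beta\in\Lambda^\perp\mid\beta_i\ge0,\ \textstyle\sum\beta_i=1\}$$
contains a point with positive coordinates, so that it has dimension $m-j-1$. Let $D(\Lambda)$ be the covolume of $\Lambda$ in its span, let $\sigma(\Lambda)$ be the diameter of $\Phi(\Lambda)$, and put
$$\theta(\Lambda):=\max_{\beta\in\Phi(\Lambda)}\min_i\beta_i.$$
For $L\ge1$, an \emph{$L$-extension} of $\Lambda$ is a lattice $\Lambda'=\Lambda+\Z u\subset\Z^m$ such that $u\cdot\Phi(\Lambda)=[-a,b]$ with $a,b>0$ and $a+b\le L$. Its \emph{margin} is $\min\{a,b\}$.
\end{definition}

Fix $\Lambda$ of rank $j\le m-2$, and abbreviate its invariants to $\Phi,D,\sigma,\theta$. Let $\beta^\circ$ attain the maximum defining $\theta$. Then $\beta^\circ\pm x\in\Phi$ whenever $x\in\Lambda^\perp$, $\sum x_i=0$, and $\|x\|_\infty\le\theta$. In particular $\sigma\ge\theta$.

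Let the rows of the matrix $U$ be a basis of $\Lambda$. Any vertex of $\Phi$ is a basic solution of the defining equations. It is therefore supported on a set $I$ of $j+1$ columns for which the submatrix $U_I$ has rank $j$. The vertex equals $g/\|g\|_1$, where $g\in\Z^m$ is supported on $I$ and its entries there are the absolute values of the maximal minors of $U_I$. By the Cauchy--Binet formula, $\|g\|$ is the covolume of the row lattice $\Lambda_I\subset\Z^I$ of $U_I$, and $\|g\|\le D$.

\begin{lemma}\label{lem:step}
Let $\pr$ be the orthogonal projection to $\Lambda^\perp$, and let $\Lambda'=\Lambda+\Z u$ be an $L$-extension. Then:
\begin{enumerate}
\item $1/\theta\le m^2D$;
\item $\|\pr u\|\le3\sqrt mL/\theta$, and hence $D(\Lambda')\le3m^3LD^2$;
\item the margin of $\Lambda'$ is at most $L\,\theta(\Lambda')/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $i$, some vertex of $\Phi$ has positive $i$th coordinate. That coordinate is at least $1/\|g\|_1\ge1/(mD)$. Take the average of these $m$ vertices.

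(2) Let $x\in\Lambda^\perp$ be a unit vector and $s=\sum x_i$, so $|s|\le\sqrt m$. The vector $x'=x-s\beta^\circ$ has coordinate sum zero and $\|x'\|_\infty\le2\sqrt m$. Since $u$ has width at most $L$ on $\Phi$, we have $|u\cdot x'|\le2\sqrt mL/\theta$. Also $|u\cdot\beta^\circ|\le L$, so $|u\cdot x|\le3\sqrt mL/\theta$. Now use $D(\Lambda')=D\,\|\pr u\|$ and (1).

(3) We may assume that $u\cdot\beta^\circ\ge0$. Join $\beta^\circ$ to a point of $\Phi$ where $u=-a$. At the zero of $u$ on this segment, the coefficient of $\beta^\circ$ is at least $a/L$. Hence $\theta(\Lambda')\ge\theta a/L$.
\end{proof}

The following estimate is proportional to the bound on the margin, however small that is. This is where we use the fact that a margin is never zero.

\begin{prop}\label{prop:count}
For any $\alpha>0$, the number of $L$-extensions of $\Lambda$ with margin at most $\alpha$ is at most
$$(16m)^m\,\alpha D\left(\frac L\theta\right)^{m-j-2}\frac L\sigma.$$
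\end{prop}
\begin{proof}
We count the generators $u$ modulo $\Lambda$. The margin is the value of $|u|$ at some vertex $\beta^*=g/\|g\|_1$. There are at most $2^m$ choices for the corresponding set $I$; fix one. Then
$$0<|u\cdot g|\le\alpha\|g\|_1.$$
Let $e$ be the greatest common divisor of the entries of $g$. The homomorphism $\Z^I/\Lambda_I\to\Z$ given by $g$ has image $e\Z$, and its kernel is the torsion subgroup, of order $e$. So the restriction $u_I$ lies in one of at most
$$2e\lfloor\alpha\|g\|_1/e\rfloor\le2\sqrt m\,\alpha\|g\|$$
classes modulo $\Lambda_I$. Fix a class. By adding an element of $\Lambda$ to $u$ we may also fix $u_I$.

It remains to count the coordinates in the complement $I^c$. The lattice $\Lambda\oplus\Z^{I^c}$ equals $\Lambda_I\oplus\Z^{I^c}$, so it has covolume $\|g\|$. Hence $\pr$ maps $\Z^{I^c}$ isomorphically onto a lattice of covolume $\|g\|/D$ in the space $V=\Lambda^\perp\cap g^\perp$, of dimension $m-j-1$. The cells $\pr(u+[0,1)^{I^c})$ are thus disjoint subsets of a single translate of $V$, each of volume $\|g\|/D$. By Lemma~\ref{lem:step}(2) they lie in the ball of radius $4\sqrt mL/\theta$ about the origin.

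Choose $\beta\in\Phi$ with $\|\beta-\beta^*\|\ge\sigma/2$. If $\beta=c\beta^*+x$ then $|1-c|=|\sum x_i|\le\sqrt m\|x\|$, and so $\|\beta-\beta^*\|\le2\sqrt m\|x\|$. Therefore the distance from $\beta$ to $\R g$ is at least $\sigma/(4\sqrt m)$. This distance is the norm of the linear form $y\mapsto y\cdot\beta$ on $V$. On the cells we have $|y\cdot\beta|\le L+1\le2L$, so they lie in a slab of width at most $16\sqrt mL/\sigma$. Their number is at most
$$\frac D{\|g\|}\left(\frac{8\sqrt mL}\theta\right)^{m-j-2}\frac{16\sqrt mL}\sigma.$$
Multiplying by $2^m\cdot2\sqrt m\,\alpha\|g\|$ gives the result.
\end{proof}

Whenever the rank $r$ is fixed, implied constants may depend on it.

\begin{thm}\label{thm:upper}
Fix $r\ge1$. The number of canonical polytopes of dimension $n$ and rank $r$ is at most $t_n^{r+3/2}\exp(O(2^{n/2}n\log n))$.
\end{thm}
\begin{proof}
Let $n$ be large, and put $m=n+r$, $d=\lfloor n/2\rfloor$, and $L=L_n$. To a labelled polytope $P$ we attach a chain of saturated sublattices $\Lambda_d\subset\ldots\subset\Lambda_n=M$. Let $\Lambda_d$ be generated by the forms $u_1,\ldots,u_d$ of Theorem~\ref{thm:box}. As a sublattice of $\Z^m$ it is one of at most
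$$\big((3A)^dt_d\big)^m=\exp(O(2^{n/2}n))$$
possibilities, and $D(\Lambda_d)\le(\sqrt mA)^dt_d$.

Suppose that $\Lambda_j$ has been chosen and $j<n$. The map $\beta\mapsto\sum\beta_i\rho_i$ sends $\Phi(\Lambda_j)$ onto the section of $P$ on which $\Lambda_j$ vanishes. The origin is the only lattice point in the relative interior of this section. By flatness there is a primitive form of width at most $L$ on the section. Lifting it to $M$ gives an $L$-extension $\Lambda_{j+1}$ which is saturated in $M$.

Define $E_d=3m^3L(\sqrt mA)^dt_d$ and $E_{j+1}=E_j^2$. By Lemma~\ref{lem:step} and induction,
$$3m^3L\,D(\Lambda_j)\le E_j\qquad\text{and}\qquad1/\theta(\Lambda_j)\le E_j\qquad\text{for }d\le j<n.$$
By~\eqref{eq:sylvester} we have $E_j\ge t_j$ and $\log E_n\le\log t_n+O(2^{n/2}n\log n)$.

Let $\theta_j$ be the least integer power of $2$ with $\theta_j\ge\theta(\Lambda_j)$. There are $2^{O(n^2)}$ possible sequences $\theta_d,\ldots,\theta_{n-1}$; fix one. For $j\le n-2$ the margin of $\Lambda_{j+1}$ is at most $2L\theta_{j+1}/\theta_j$, and the margin of $\Lambda_n$ is at most $L$. Apply Proposition~\ref{prop:count} at each step, using $\sigma\ge\theta$. The ratios $\theta_{j+1}/\theta_j$ telescope, so the number of chains starting at a given $\Lambda_d$ is at most
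\begin{equation}\label{eq:chains}
n^{O(n^2)}\,\frac{\theta_{n-1}}{\theta_d}\prod_{j=d}^{n-1}E_j\,\theta_j^{-(m-j-1)}.
\end{equation}
Since $r\ge1$, every $1/\theta_j$ occurs here with non-negative total exponent. We may therefore replace it by $E_j$, which gives $n^{O(n^2)}(E_d/E_{n-1})\prod E_j^{m-j}$. With $K=n-d$, the exponent of $E_d$ in this expression is
$$1-2^{K-1}+\sum_{k=1}^K(r+k)2^{K-k}=\left(r+\tfrac32\right)2^K-(r+K+1).$$
Hence~\eqref{eq:chains} is at most $n^{O(n^2)}E_n^{r+3/2}$, and the theorem follows.
\end{proof}

\section{Constructing terminal polytopes}\label{sec:lower}
Our examples are built by adding one coordinate at a time to a fixed list of points.

\begin{definition}
A \emph{frame} of dimension $j$ is a lattice $N_j$ with a list of points, consisting of a basis $e_1,\ldots,e_j$ and some further points called \emph{tails}. Tails may be repeated, and they have no positive coordinate. The \emph{height} is the affine function $\ell(x)=1-(x_1+\ldots+x_j)$. Given an integer $v(p)$ for each tail $p$, the corresponding \emph{lift} is the list of points $(e_i,0)$ and $(p,v(p))$ in $N_j\times\Z$.
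\end{definition}

\begin{lemma}\label{lem:lift}
Let $Q$ be the convex hull of a lift.
\begin{enumerate}
\item If $(\orig,z)\in Q$ then $|z|\le\max_p|v(p)|/\ell(p)$.
\item Suppose that $v(q)=1$ for one tail $q$, called the \emph{pivot}, and that $v(p)=-b(p)<0$ for the others. Then the lift is a frame with $e_{j+1}=(q,1)$. The lift of $p$ has coordinates $(p+b(p)q,-b(p))$ in the new basis, and height $\ell(p)+b(p)\ell(q)$.
\item If $v$ takes both signs and some tail has only negative coordinates, then $\orig$ is interior to $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $(\orig,z)$ as a convex combination in which the tail $p$ has coefficient $\gamma_p$. Applying $\ell$ gives $\sum\gamma_p\ell(p)=1$, whereas $z=\sum\gamma_pv(p)$.

(2) We have $(p,-b)=(p+bq,0)-b\,(q,1)$.

(3) Choose $\gamma_p>0$ with $\sum\gamma_pv(p)=0$. Then $\sum\gamma_p(p,v(p))$ is a combination of the $(e_i,0)$ with negative coefficients. So the points, which span, satisfy a linear relation with all coefficients positive.
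\end{proof}

\begin{definition}
Fix a frame of dimension $d$ with $m\ge n+1$ points, and fix in order $n-1-d$ of its tails to serve as pivots. A \emph{tower} consists of $n-1-d$ lifts as in Lemma~\ref{lem:lift}(2), followed by a last lift in which $v(p)=b(p)>0$ for the first remaining tail and $v(p)=-b(p)<0$ for the others. The integers $b(p)$ used to lift the frame of dimension $j$ are the \emph{parameters at level $j$}. The result is a list of $m$ points in $N=N_d\times\Z^{n-d}$, with convex hull $P$. Points keep their names when lifted, and $v_{d+1},\ldots,v_n\in M$ denote the added coordinates.
\end{definition}

There are $m-j-1$ parameters at level $j\le n-2$, and $m-n+1$ at level $n-1$. In each tower below, the formula in Lemma~\ref{lem:lift}(2) shows that all coordinates of all tails are negative after the first lift. Hence $\orig$ is interior to $P$.

\begin{lemma}\label{lem:distinct}
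Let $1\le W_d\le\ldots\le W_{n-1}$, and consider towers on a fixed frame whose parameters at level $j$ lie in $[W_j,2W_j)$. Different towers give different lattices $M\subset\Z^m$.
\end{lemma}
\begin{proof}
Let $d\le j\le n-1$. We claim that a non-zero $u\in M$ vanishing on $e_1,\ldots,e_j$ has $\|u\|_\infty\ge W_j$. Let $i\le n-1$ be maximal such that $u$ vanishes on $e_1,\ldots,e_i$. If $i=n-1$ then $u$ is an integer multiple of $v_n$, and we are done. Otherwise take a linear relation among the $m$ points with positive coefficients $\beta$, and let $p$ run over the tails of the frame of dimension $i+1$. Applying $v_{i+1}$ and $u$ to the relation gives
$$W_i\sum_p\beta_p\le\beta_{e_{i+1}}\le\beta_{e_{i+1}}|u(e_{i+1})|\le\|u\|_\infty\sum_p\beta_p.$$
This proves the claim.

Suppose that two towers, with coordinates $v_j$ and $v'_j$, give the same lattice. For $j\le n-2$ the vector $v_{j+1}-v'_{j+1}$ vanishes on $e_1,\ldots,e_j$, and its entries are less than $W_j$ in absolute value. It is therefore zero. Finally $v_n$ and $v'_n$ both generate the annihilator of $e_1,\ldots,e_{n-1}$, and they have the same signs.
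\end{proof}

We say that $P$ has the \emph{IP property} if the forms $u\in M$ with $u\ge-1$ on $P$ span $M_\R$ as a convex cone. For the simplex of $\Proj(\lambda_0,\ldots,\lambda_n)$ these forms correspond to the monomials of degree $h$. In that case the condition says that $(1,\ldots,1)$ is interior to their Newton polytope, which is the definition used in~\cite{Ska96,SS19}.

\begin{thm}\label{thm:lower}
Fix $r\ge1$. For large $n$ there are at least $t_n^{r+3/2}\exp(-O(2^{n/2}n))$ simplicial terminal polytopes of dimension $n$ and rank $r$ which have the IP property and whose vertices generate $N$.
\end{thm}
\begin{proof}
Put $m=n+r$ and $d=\lfloor n/2\rfloor>r$.

\emph{The frame.} In $\Z^d$ let $g=-\sum_i(t_d/y_{i-1})e_i$, which has height $t_d$, and let $\Sigma=\conv\{e_1,\ldots,e_d,g\}$. The facets of $\Sigma$ are given by $\ell\ge0$ and $z_i:=\ell+y_{i-1}x_i\ge0$. By~\eqref{eq:sylvester},
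\begin{equation}\label{eq:identity}
\frac\ell{t_d}+\sum_{i=1}^d\frac{z_i}{y_{i-1}}=1.
\end{equation}
At an interior lattice point $\ell$ and the $z_i$ are at least $1$, so by~\eqref{eq:identity} they all equal $1$. Thus $\Sigma$ is canonical.

For $1\le k\le r+1$ let $f_k$ be the point with $z_k=0$ and $z_i=1$ for $i\ne k$. Its height is $1+t_d/y_{k-1}$ and its coordinates are $(z_i-\ell)/y_{i-1}<0$. They are integers: for $i\ne k$ because $y_{i-1}y_{k-1}$ divides $t_d$, and for $i=k$ by reducing $1+\sum_it_d/y_{i-1}=t_d$ modulo $y_{k-1}$. The point $f_k$ lies on the facet $z_k=0$ of $\Sigma$ and on no other facet. The tails of our frame are $n-1-d$ copies of $g$, which will be the pivots, and $f_1,\ldots,f_{r+1}$.

\emph{The parameters.} Let $W_d=t_d/(2y_r)\in\Z$ and $W_{j+1}=W_j^2$. Choose the parameters at level $j$ in $[W_j,2W_j)$. By Lemma~\ref{lem:lift}(2) and induction, every tail of the frame of dimension $j$ has height between $2W_j$ and $t_j$. In particular $|v(p)|<\ell(p)$ in every lift. We impose two further conditions.
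\begin{itemize}
\item[(a)] At level $n-1$ the $b(f_k)$ are distinct primes, and $b(f_k)\nmid\ell(f_k)$.
\item[(b)] At every level, for each affinely dependent sublist of the $m$ points, we select one non-trivial affine dependence and require that it fail after the lift.
\end{itemize}
By Chebyshev's estimates, and since $\ell(f_k)$ has at most $2^n$ prime factors, there are at least $W_{n-1}2^{-O(n)}$ primes available for each $b(f_k)$. Any dependence in (b) involves a tail, since the $e_i$ are independent. If the only tail involved is the pivot then the dependence fails automatically. Otherwise we must avoid one non-trivial linear equation in the parameters. Including distinctness in (a), there are at most $2^m+m^2$ equations to avoid at each level. Since $W_d$ grows doubly exponentially, at least half of the choices remain.

\emph{The polytope is terminal.} The simplex $\Delta_k=\conv\{e_1,\ldots,e_{n-1},f_k\}\subset N_\R$ contains no lattice points besides its vertices. Indeed, if $f_k$ has coefficient $\gamma$ in such a point, then $\gamma\,b(f_k)$ and $\gamma\,\ell(f_k)$ are integers, where $b$ and $\ell$ are taken at level $n-1$. Hence $\gamma\in\{0,1\}$ by (a), and $e_1,\ldots,e_{n-1}$ are part of a basis.

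The projection $\pi\colon N\to\Z^d$ maps $P$ onto $\Sigma$. A facet of $\Sigma$ contains at most one $f_k$, so the face of $P$ above it is a face of some $\Delta_k$. All $m$ points lie above the boundary of $\Sigma$. They are therefore vertices of $P$, and they are the only lattice points of $P$ above this boundary. Any other lattice point lies above $\orig$. Applying Lemma~\ref{lem:lift}(1) to $v_{d+1},\ldots,v_n$ in turn shows that it is the origin. By (a) the vertices generate $N$.

\emph{The polytope is simplicial.} Suppose that the vertices of a facet $F$ are affinely dependent. Then they are dependent at every level, so by (b) the dimension of their affine span rises at every lift. Hence the hyperplane spanned by $F$ is the preimage under $\pi$ of a supporting hyperplane of $\Sigma$. It follows that $F$ is a face of some $\Delta_k$, a contradiction.

\emph{The IP property.} The forms $\ell-1$ and $z_i-1$ show that $\Sigma$ has the property. In each lift, with new coordinate $v$, the integral linear forms $\ell-1\pm v$ are at least $-1$ at all the points. They lie on opposite sides of the hyperplane of forms pulled back from the previous level. So the property is preserved.

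\emph{The count.} By Lemma~\ref{lem:distinct}, at most $m!$ towers give the same polytope. The number of towers is at least $2^{-O(n)}W_d^s$ where, with $K=n-d$,
$$s=2^{K-1}+\sum_{k=1}^K(r+k-1)2^{K-k}=\left(r+\tfrac32\right)2^K-(r+K+1).$$
By~\eqref{eq:sylvester} we have $2^K\log W_d\ge\log t_n-O(2^K)$ and $\log W_d\le2^d$. The result follows.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give:

\begin{thm}\label{thm:rank}
Fix $r\ge1$. The number of terminal $\Q$-factorial toric Fano $n$-folds of Picard number $r$ is
$$t_n^{r+3/2}\exp\big(O(2^{n/2}n\log n)\big)=t_n^{r+3/2+o(1)}.$$
The same estimate holds for the number of canonical toric Fano $n$-folds whose class group has rank $r$.
\end{thm}

\section{Weighted projective space in high dimension}\label{sec:wps}
We now specialise to rank one.

\begin{cor}\label{cor:wps}
In dimension $n$, each of the following classes has $t_n^{5/2+o(1)}$ members:
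\begin{enumerate}
\item terminal weighted projective spaces, and canonical weighted projective spaces;
\item terminal fake weighted projective spaces, and canonical fake weighted projective spaces;
\item weight systems $(\lambda_0,\ldots,\lambda_n)$ with the IP property.
\end{enumerate}
\end{cor}
\begin{proof}
Each class contains the examples of Theorem~\ref{thm:lower} with $r=1$. It remains to check that coprime IP weights give a canonical simplex in $N=\Z^{n+1}/\Z(\lambda_0,\ldots,\lambda_n)$, so that Theorem~\ref{thm:upper} applies. Let $x$ be an interior lattice point. Every $u\in M$ with $u\ge-1$ on the simplex has $u(x)>-1$, and so $u(x)\ge0$. The IP property forces $x=\orig$.
\end{proof}

\subsection*{Typical weights}
To describe almost all of these spaces we need a stable form of Lemma~\ref{lem:compare}.

\begin{lemma}\label{lem:stable}
For each $i\ge1$ and $\eta>0$ there is $\delta>0$ such that every admissible sequence of length $J\ge1/\delta$ with $\tau_J\le t_J^{\delta-1}$ satisfies $|\beta_i-1/y_{i-1}|<\eta$.
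\end{lemma}
\begin{proof}
Let $f(q)=q(q+1)$, and for $q\ge1$ put $\Gamma(q)=\lim_{k}2^{-k}\log f^k(q)$, where $f^k$ is the $k$th iterate. The limit exists and satisfies
$$\log q\le\Gamma(q)\le\log(q+1),\qquad\Gamma(f(q))=2\Gamma(q).$$
It is strictly increasing, because $q<q'$ implies $f^k(q)+1<f^k(q')$ for large $k$.

Suppose that there are counterexamples with $\delta\to0$. Put $x_a=1/y_{a-1}$ and
$$h_a=x_a-\beta_a-\beta_a\log\frac{x_a}{\beta_a}\ge0,\qquad S_j=\sum_{a\le j}\log\frac{x_a}{\beta_a}=-\log(t_j\Pi_j).$$
As a function of $\beta_i\in[0,1]$, the quantity $h_i$ is continuous and vanishes only at $x_i$. So $h_i\ge2\xi$ for some fixed $\xi>0$. Suppose that $j\ge i$ and $S_a\ge-\xi$ for all $a\le j$. Summation by parts gives $\sum_{a\le j}\beta_a\log(x_a/\beta_a)\ge-\xi$, and hence
\begin{equation}\label{eq:stable}
2\xi\le\sum_{a\le j}h_a\le\tau_j+\xi.
\end{equation}
Since $\tau_J\to0$, there is eventually a first index $k\le J$ with $S_k<-\xi$.

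We claim that $k\to\infty$ and $\tau_k\to0$. This is clear when $k=J$, so assume that $k<J$. We have $1/\tau_k\le1/\Pi_k<e^{-\xi}t_k$. The number $q=q_{k+1}$ of Lemma~\ref{lem:compare} therefore satisfies
$$q\le(1+t_k)/\tau_k\le e^{-\xi}t_{k+1}.$$
That lemma gives $(1-\delta)\log t_J\le2^{J-k-1}\Gamma(q)$, whilst $2^{J-k-1}\Gamma(t_{k+1})=\Gamma(t_J)\sim\log t_J$. Hence $\Gamma(q)\ge(1-o(1))\Gamma(t_{k+1})$. As $\Gamma$ is strictly increasing, $k$ cannot be constant along a subsequence, so $k\to\infty$. Then $q\ge t_k^{2-o(1)}$, and so $\tau_k\to0$. This proves the claim.

Finally $\tau_{k-1}=\tau_k+\beta_k\le\tau_k+1/k\to0$. This contradicts~\eqref{eq:stable} for $j=k-1$.
\end{proof}

\begin{thm}\label{thm:typical}
Order the weights so that $\lambda_0\le\ldots\le\lambda_n$, and fix $i\ge0$ and $\eta>0$. There is $c>0$ such that, for large $n$ and in each class of Corollary~\ref{cor:wps}, all but a proportion $t_n^{-c}$ of the members satisfy
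$$\left|\frac{\lambda_{n-i}}h-\frac1{y_i}\right|<\eta.$$
\end{thm}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:stable} for the index $i+1$. Consider the chain attached to a canonical simplex in the proof of Theorem~\ref{thm:upper}, and let $\sigma=\sigma(\Lambda_{n-2})$.

First count the chains with $\sigma\ge t_{n-2}^{\delta/2-1}$. In Proposition~\ref{prop:count} we keep the factor $1/\sigma$ at the step $j=n-2$. One factor $1/\theta_{n-2}$ in~\eqref{eq:chains} is then replaced by $1/\sigma\le E_{n-2}t_{n-2}^{-\delta/2}$, and the remaining exponents are still non-negative. So there are at most $t_n^{5/2-\delta/8+o(1)}$ such simplices.

For any other simplex, $\Phi(\Lambda_{n-2})$ is a polygon of diameter less than $t_{n-2}^{\delta/2-1}$ which contains the point with coordinates $\lambda_a/h$. It has at least three edges, so at least three coordinates vanish somewhere on it. For large $n$ this gives
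$$(\lambda_0+\lambda_1+\lambda_2)/h\le3\sigma\le t_{n-2}^{\delta-1}.$$
Now apply Corollary~\ref{cor:averkov} and Lemma~\ref{lem:stable} with $J=n-2$.
\end{proof}

\subsection*{Worse singularities in fixed dimension}
For $0<\eps\le1$, the toric Fano variety of $P$ is $\eps$-log canonical if $\orig$ is the only interior lattice point of $\eps P$. The optimal bound for the anticanonical degree is known to have order $\eps^{-(2^n-n-1)}$, even without the toric hypothesis~\cite{BDY26}. Our arguments give the corresponding exponent for the length of the classification.

\begin{thm}\label{thm:eps}
Fix $n\ge2$ and let $s=5\cdot2^{n-1}-n-2$. As $\eps\to0$, the number of $\eps$-log canonical weighted projective spaces of dimension $n$ is $\eps^{-s+o(1)}$. The same holds for fake weighted projective spaces.
\end{thm}
\begin{proof}
Implied constants depend on $n$. We use the identity $\sum_{j=0}^{n-2}(n-j)2^j=s-2^n$.

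For the upper bound put $L=L_n/\eps$ and $m=n+1$. Applying flatness to sections of $\eps P$ gives a chain of $L$-extensions $0=\Lambda_0\subset\ldots\subset\Lambda_n=M$. Here $D(\Lambda_0)=1$ and $\theta(\Lambda_0)=1/m$. By Lemma~\ref{lem:step}, both $L\,D(\Lambda_j)$ and $L/\theta(\Lambda_j)$ are $O(L^{2^j})$. Fix the powers of two $\theta_j$ as before, in one of $L^{o(1)}$ ways. Proposition~\ref{prop:count} bounds the number of chains by a constant times
$$\theta_{n-1}\prod_{j=0}^{n-1}L^{2^j}\left(\frac L{\theta_j}\right)^{n-j}=L^{2^n}\prod_{j=0}^{n-2}\left(\frac L{\theta_j}\right)^{n-j}=O(L^s).$$

For the lower bound, start from the frame of dimension zero with $n+1$ tails. Let $W_0=\lfloor1/(2\eps)\rfloor\ge2$ and $W_{j+1}=W_j^2$. Choose the parameters at level $j$ in $[W_j,2W_j)$, taking the last two to be distinct primes. By induction the tails in dimension $j$ have height at least $2\eps W_j$. Lemma~\ref{lem:lift}(1) then shows that $\orig$ is the only lattice point of $\eps P$. The vertices generate $N$. They are also primitive, because for the last two vertices $|v_n|$ is a prime and $0<|v_{n-1}|<|v_n|$. Lemma~\ref{lem:distinct} gives $W_0^{s-o(1)}$ different simplices.
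\end{proof}

\section{Toric Fano varieties of arbitrary rank}\label{sec:all}
Recall that $T(n)$ and $C(n)$ count all terminal and all canonical polytopes of dimension $n$.

\begin{thm}\label{thm:terminal}
We have
$$(1-o(1))\,4^{n-5}\le\log_2T(n)\le(2+o(1))\,4^n.$$
The lower bound holds even for polytopes whose two-dimensional faces are all triangles.
\end{thm}
\begin{proof}
The upper bound uses a standard parity argument. If two vertices of a terminal polytope agree modulo $2N$ then their midpoint is a lattice point, and so it is $\orig$. Hence there are at most $2^{n+1}$ vertices. By Theorem~\ref{thm:box} we may take them from a fixed set of at most $(3A)^nt_n$ points, and $t_n<2^{2^n}$.

For the lower bound, work in $\Z^4$ with $g=-e_1-e_2$ and $g'=-e_3-e_4$. Both have height $3$. The polytope $G=\conv\{e_1,\ldots,e_4,g,g'\}$ corresponds to $\Proj^2\times\Proj^2$, so it is terminal. Put $k=n-5$. As tails take $k$ copies of $g$, to be the pivots, and a copy $p_s$ of $g'$ for each $s\in\{0,1\}^k$.

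Let $H_4=3$ and $H_{j+1}=H_j(H_j-1)$. At level $j\le n-2$, give each remaining copy of $g$ other than the pivot the parameter $H_j-2$, and put
$$b(p_s)=H_j-2+s_{j-3}.$$
By Lemma~\ref{lem:lift}(2), in dimension $j$ the tails that are copies of $g$ have height $H_j$, and the $p_s$ have height at least $H_j$. At level $n-1$ choose each $b(p_s)$ freely from $\{1,\ldots,H_{n-1}-1\}$.

We have $|v(p)|<\ell(p)$ in every lift, so by Lemma~\ref{lem:lift}(1) the origin is the only lattice point of $P$ above $\orig\in G$. Every other lattice point lies in the face above a vertex of $G$. Above $e_1,\ldots,e_4$ this face is a point. Above $g$ it is $\conv\{e_5,\ldots,e_{n-1}\}$. Above $g'$ it is the convex hull of the $p_s$, and $(v_5,\ldots,v_{n-1})$ maps the $p_s$ bijectively to the vertices of a unit cube. In each case the lattice points of the face are exactly the listed points, and these are vertices. Thus $P$ is terminal, with $m=n-1+2^k$ vertices.

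The same description shows that the $m$ points are already distinct and in convex position in dimension $n-1$. Any four of them satisfy at most one affine dependence up to scale, and it involves some $p_s$. By avoiding at most $m^4$ linear equations in the last parameters, we ensure that any four vertices of $P$ are affinely independent.

Since $H_{j+1}-1\ge(H_j-1)^2$, we have $H_{n-1}-1\ge2^{2^k}$. For large $n$ at least half of the choices avoid the equations, which leaves at least $2^{4^k-1}$ towers. The labelled polytope determines the last parameters, because $v_n$ generates the annihilator of $e_1,\ldots,e_{n-1}$. Finally, forgetting the labels costs a factor of at most $m!=2^{O(n2^n)}$.
\end{proof}

\begin{remark}\label{rem:rigid}
Totaro proved that a toric Fano variety which is smooth in codimension two and $\Q$-factorial in codimension three is rigid~\cite[Theorem~5.1]{Tot12}. This applies to the examples in Theorems~\ref{thm:lower} and~\ref{thm:terminal}. A rigid variety is the general member of any irreducible family that contains it. By Birkar's theorem~\cite{Bir21}, finitely many irreducible families contain all terminal Fano $n$-folds, toric or not. We see that at least $2^{(1-o(1))4^{n-5}}$ families are needed. At least $t_n^{5/2-o(1)}$ are needed for those that are $\Q$-factorial of Picard number one.
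\end{remark}

In the canonical case we borrow Arnol$'$d's device of choosing lattice points on a parabola~\cite{Arn80}, and use it inside the simplex of Zaks, Perles, and Wills~\cite{ZPW82}.

\begin{thm}\label{thm:canonical}
We have $\log\log C(n)=\log t_{n-1}+O(n\log n)$.
\end{thm}
\begin{proof}
The lattice points in the box of Theorem~\ref{thm:box} lie on at most $(3A)^{n-1}t_{n-1}$ lines parallel to the last axis. On each line the lattice points of $P$ form an interval, for which there are at most $(3At_{n-1})^2$ choices. Hence $\log C(n)\le n^{O(n)}t_{n-1}$.

For the lower bound, consider
$$S=\left\{x\in\R_{\ge0}^n\ \Big|\ \sum_{i<n}\frac{x_i}{y_{i-1}}+\frac{x_n}{2t_{n-1}}\le1\right\},\qquad S_0=\conv\{0,y_0e_1,\ldots,y_{n-1}e_n\}.$$
By~\eqref{eq:sylvester}, the point $(1,\ldots,1)$ is the only interior lattice point of $S$, and it is interior to $S_0\subset S$. After a translation, every lattice polytope between $S_0$ and $S$ is therefore canonical.

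Let $Z$ be the set of $z\in\Z^{n-1}$ with $0\le z_i\le y_{i-1}/(2n)$ for all $i$, so that $|Z|\ge t_{n-1}/(2n)^{n-1}$. For $z\in Z$ put $p_z=(z,y_{n-1}-\|z\|^2)$. The last coordinate is positive, since $y_{n-2}^2<2y_{n-1}$. Also
$$\frac{n-1}{2n}+\frac{y_{n-1}}{2t_{n-1}}\le1,$$
so $p_z\in S$. The linear form $x_n+2\sum z_ix_i$ takes the value $y_{n-1}+\|z\|^2-\|w-z\|^2$ at $p_w$. At the vertices of $S_0$ other than $p_0$ it is at most $y_{n-2}^2/n<y_{n-1}$. Thus for $z\ne0$ the point $p_z$ lies outside the convex hull of $S_0$ and the other $p_w$.

Adding arbitrary subsets of these points to $S_0$ gives $2^{|Z|-1}$ different canonical polytopes. All their vertices lie in one set of $|Z|+n$ points. An equivalence is determined by the images of $n$ vertices that are linearly independent after the translation, so each class occurs at most $(|Z|+n)^n$ times. Hence $\log C(n)\ge n^{-O(n)}t_{n-1}$.
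\end{proof}

\begin{remark}
We have not shown that $4^{-n}\log T(n)$ converges. Nor do our estimates determine the growth of the Gorenstein classifications of~\cite{Kas13}, or of the $\Q$-factorial terminal classification when the Picard number is unrestricted.
\end{remark}

\end{document}
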